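\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\tY}{\widetilde{\mathsf{Y}}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CGr}{CGr}
\DeclareMathOperator{\IGr}{IGr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

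\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newenvironment{aenumerate}{\begin{enumerate}[label=\textup{(\alph*)}]}{\end{enumerate}}

\begin{document}

\title{Quadrics on Gushel--Mukai threefolds and fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Debarre and Kuznetsov that express the Hilbert schemes of conics on a smooth Gushel--Mukai threefold, and of quadric surfaces on a smooth Gushel--Mukai fivefold, in terms of a double EPW surface. The proof needs no generality assumption and covers special Gushel--Mukai varieties. Its main tool is the linear syzygy among the five Pl\"ucker quadrics.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with smooth Gushel--Mukai (GM) varieties
\[
X=\CGr(2,V_5)\cap\P(W)\cap Q\subset\P(\C\oplus\bw2V_5)
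\]
of dimension $n\in\{3,5\}$. Here $\CGr(2,V_5)$ is the cone over the Grassmannian, $W$ is a vector subspace of dimension $n+5$, and $Q$ is a quadric. One calls $X$ {\sf special} if $\P(W)$ passes through the vertex of the cone, and {\sf ordinary} if it does not. We write $n=2k+1$ and consider the Hilbert scheme $\G_k(X)$ of quadrics of dimension $k$ contained in $X$.

Conics on general GM threefolds were studied by Logachev~\cite{L} and by Debarre, Iliev, and Manivel~\cite{DIM}, and conics on general special GM threefolds by Iliev~\cite{I}. The link with the Eisenbud--Popescu--Walter (EPW) loci was found by Iliev and Manivel~\cite{IM}. Debarre and Kuznetsov~\cite{DK4} then obtained descriptions that hold for every smooth $X$. Our purpose is to give a simpler proof of the two theorems that head their paper (the notation is explained in Section~\ref{sec:prelim}). The first is about threefolds.

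\begin{theo}[{\cite[Theorem~1.1]{DK4}}]\label{thm:3}
For every smooth ordinary GM threefold $X$, with Lagrangian subspace $A$, the scheme $\G_1(X)$ is obtained by blowing up one point of the double dual EPW surface $\tY^{\ge2}_{A^\perp}$.
\end{theo}

The second is about fivefolds.

\begin{theo}[{\cite[Theorem~1.2]{DK4}}]\label{thm:5}
For every smooth ordinary GM fivefold $X$, with Lagrangian subspace $A$, there is a decomposition of schemes
\[
\G_2(X)=\G_2^0(X)\sqcup\P^4.
\]
The component $\P^4$ parameterizes the $\sigma$-quadrics, and $\G^0_2(X)$ is an integral threefold with an \'etale-locally trivial $\P^1$-fibration $\G^0_2(X)\to\tY^{\ge2}_{A^\perp}$.
\end{theo}

The full versions of these statements, \cite[Theorems~7.3 and~7.5]{DK4}, also cover special varieties. We prove these cases too, as Theorems~\ref{thm:3s} and~\ref{thm:5s}. The other pairs $(k,n)$ treated in~\cite{DK4} are not considered here.

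\subsection{General approach}

The quadratic equations of $X$ form a space $V_6$, in which the Pl\"ucker quadrics form a hyperplane $V_5$, that is, a point $\bp\in\P(V_6^\vee)$. The equations that vanish on the span $\P(R)$ of a $k$-dimensional quadric in $X$ form another hyperplane $\Ker f$. This gives a morphism
\[
\varphi\colon\G_k(X)\longrightarrow\P(V_6^\vee).
\]
Assume for the moment that $X$ is ordinary, so that $R\subset\bw2V_5$. The syzygy among the Pl\"ucker quadrics shows that \emph{contraction with $f|_{V_5}$ kills $R$}, over any base. We use this fact twice.

Away from $\bp$, it identifies $\G_k(X)$ with the scheme of isotropic subspaces of a family of quadratic forms. \'Etale locally, that scheme is the product of $\P^{k-1}$ with the scheme of square roots of a ternary quadratic form, and the second factor is the double EPW surface.

Over $\bp$, we apply the same fact to the dual numbers. It bounds the rank of $d\varphi$, and this is enough to show that $\G_k(X)$ is smooth along $\varphi^{-1}(\bp)$. When $k=1$, this fiber is the disjoint union of a line and a point, and Theorem~\ref{thm:3} follows from the factorization of birational morphisms of smooth surfaces. Special varieties require one more first-order computation.

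\subsection{Comparison with earlier work}

The map $\varphi$ and the family of quadratic forms are taken from~\cite{DK4}, and have their origin in~\cite{L,DIM,IM}. Lemma~\ref{lem:coker} is part of~\cite[Lemma~4.7]{DK4}, where it is proved by isotropic reduction. The local model $\ell\mapsto\ell^2$ for the double covering appears in~\cite[Lemma~3.4]{DK3}, and a local orthogonal splitting, with different ranks, is used in~\cite[Lemma~5.5]{DK4}. The syzygy is the classical one for Pfaffians~\cite{BE}.

The main saving occurs over $\bp$. In~\cite{DK4}, this point is blown up and the coranks along the exceptional divisor are determined. A divisor in the resulting orthogonal Grassmannian is then contracted by Moishezon's theorem, and the normality of $\G_1(X)$ is established separately, using conics on the cone and the cohomology of normal bundles. For special threefolds, a ramified base change and a Hecke transformation are also used. We need none of these steps, and we use no result of~\cite{DK4}.

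The base field is $\C$, and $V_i$ and $U_i$ stand for vector spaces of dimension $i$.

Section~\ref{sec:prelim} states what we use about GM and EPW varieties. Section~\ref{sec:hilb} introduces $\varphi$ and the syzygy, and Section~\ref{sec:qf} describes $\varphi$ away from $\bp$. The theorems are proved in Section~\ref{sec:explicit}.

\section{Preliminaries}\label{sec:prelim}

This section fixes the notation and collects the results that we quote. From now on, $k\in\{1,2\}$ and $X$ is a smooth GM variety of dimension $n=2k+1$.

\subsection{GM varieties}

Fix an isomorphism $\bw5V_5\simeq\C$, so that $\bw4V_5=V_5^\vee$ and $\bw3V_5=\bw2V_5^\vee$. Let $w\mapsto\bar w$ be the projection $W\to\bw2V_5$, let $W_0$ be its image, and set
\[
M=\CGr(2,V_5)\cap\P(W),\qquad M'=\Gr(2,V_5)\cap\P(W_0).
\]
The linear section $M'$ is smooth and dimensionally transverse~\cite[Proposition~2.22]{DK1}.

The scheme $X\subset\P(W)$ is cut out by a space of quadratic forms $\bq\colon V_6\hookrightarrow\Sym^2W^\vee$. This space contains $V_5$ as the hyperplane of equations of $M$:
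\begin{equation}\label{eq:plucker}
\bq(v)(w,w')=v\wedge\bar w\wedge\bar w'\qquad\text{for }v\in V_5.
\end{equation}
Let $\lambda\in V_6^\vee$ be an equation of $V_5$. The point $\bp=[\lambda]\in\P(V_6^\vee)$ is the {\sf Pl\"ucker point}.

If $X$ is ordinary, we identify $W$ with $W_0$ and $M$ with $M'$. If $X$ is special, $M$ is the cone over $M'$, and its vertex $[e]$ does not lie on the smooth variety $X$. We rescale $e$ and identify $W_0$ with the orthogonal complement of $e$ with respect to $Q$. Then
\begin{equation}\label{eq:special}
W=\C e\oplus W_0,\qquad\bq(v)(e,e)=\lambda(v),\qquad\bq(v)(e,W_0)=0\qquad\text{for }v\in V_6.
\end{equation}
In both cases, the Lefschetz theorem implies that
\begin{equation}\label{eq:nolinear}
X\text{ contains no linear space of dimension }k+1;
\end{equation}
see~\cite[Corollary~3.5]{DK2}.

\subsection{Lagrangian data and the double EPW surface}

Choose $v\in V_6$ with $\lambda(v)=1$. The Lagrangian subspace $A\subset\bw3V_6$ attached to $X$ in~\cite[Section~3]{DK1} is
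\begin{equation}\label{eq:A}
A=\bigl\{\eta+v\wedge w\ \big|\ \eta\in\bw3V_5,\ w\in W_0,\ \eta|_{W_0}=-\bq(v)(w,-)\bigr\}.
\end{equation}
By~\eqref{eq:plucker}, it is independent of $v$. It contains no nonzero decomposable trivector~\cite[Theorem~3.16]{DK1}. Consequently, all nonzero elements of
\[
K:=A\cap\bw3V_5=W_0^\perp\subset\bw2V_5^\vee
\]
are skew forms of rank $4$. We set $m=\dim K$. Thus $m=5-n$ if $X$ is ordinary, and $m=6-n$ if $X$ is special.

Let $\cU_5$ be the tautological bundle on $\P(V_6^\vee)=\Gr(5,V_6)$, and set
\[
\cC=(\bw3V_6\otimes\cO)\big/(A\otimes\cO+\bw3\cU_5).
\]
The dual EPW scheme $\sY^{\ge c}_{A^\perp}$ is the locus where $\cC$ has rank at least $c$, with the scheme structure given by the Fitting ideal. The rank of $\cC$ at $[U_5]$ is $\dim(A\cap\bw3U_5)$. In particular, its rank at $\bp$ is $m$. We abbreviate $\sY=\sY^{\ge2}_{A^\perp}$ and $\sY^3=\sY^{\ge3}_{A^\perp}$.

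Part (a) of the next theorem is due to O'Grady (see~\cite[Theorem~B.2]{DK1}), and part (b) is~\cite[Theorem~5.2]{DK3}.

\begin{theo}\label{thm:epw}
With the above notation, the following properties hold.
\begin{aenumerate}
\item The scheme $\sY^{\ge4}_{A^\perp}$ is empty, $\sY^3$ is finite, and $\sY$ is an integral normal surface which is smooth outside $\sY^3$.
\item There is a finite double covering $\vartheta\colon\tY\to\sY$, with $\tY$ integral and normal, such that
\[
\vartheta_*\cO_{\tY}\simeq\cO_\sY\oplus(\bw2\cC|_\sY)^{\vee\vee}(-3).
\]
It is \'etale over $\sY\ssm\sY^3$. Each point of $\sY^3$ has a single preimage, which is an ordinary double point of $\tY$.
\end{aenumerate}
\end{theo}

The surface $\tY=\tY^{\ge2}_{A^\perp}$ is the {\sf double dual EPW surface}.

\section{Hilbert schemes}\label{sec:hilb}

We first describe the linear spaces on $M'$, which account for the fiber of $\varphi$ over $\bp$. We then define $\varphi$ and prove the lemma on which the rest of the paper depends.

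\subsection{Linear spaces on linear sections of the Grassmannian}

Let $\F_r(Z)$ denote the Hilbert scheme of linear spaces of dimension $r$ on $Z$. A linear space of positive dimension on $\Gr(2,V_5)$ is either a {\sf $\sigma$-space} $\P(V_1\wedge V_j)$, with $V_1\subset V_j$ and $3\le j\le5$, or a {\sf $\tau$-plane} $\P(\bw2V_3)$. The schemes $\F_1$, $\F_2$, and $\F_3$ of the Grassmannian are the smooth varieties
\[
\Fl(1,3;V_5),\qquad\Fl(1,4;V_5)\sqcup\Gr(3,V_5),\qquad\P(V_5).
\]
Accordingly, we write $\F_2(M')=\F_2^\sigma(M')\sqcup\F_2^\tau(M')$. The following facts are classical (see for example~\cite[Section~3]{DIM} for $m=2$). We include a proof because we need the scheme structures.

\begin{lemm}\label{lem:linear}
The linear spaces on $M'$ are as follows.
\begin{aenumerate}
\item If $K=\C\omega$ and $V_1^\omega=\Ker\omega$, then $\F_3(M')$ is the reduced point $[V_1^\omega\wedge V_5]$, the scheme $\F_2^\sigma(M')$ is the blowup of $\P(V_5)$ at $[V_1^\omega]$, and $\F_2^\tau(M')$ is the Lagrangian Grassmannian $\IGr(2,V_5/V_1^\omega)$, a smooth quadric threefold.
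\item If $m=2$, then $\F_2^\sigma(M')\simeq\P(K)=\P^1$ and $\F_2^\tau(M')$ is a reduced point.
\item If $m=3$, then $\F_1(M')\simeq\P(K)=\P^2$ and $\F_2(M')$ is empty.
\end{aenumerate}
\end{lemm}

\begin{proof}
The morphism $\kappa\colon\P(K)\to\P(V_5)$ that sends $\omega$ to its kernel $[\omega\wedge\omega]$ is given by quadratic forms without common zeros. It is injective, since every pencil of skew forms on a $4$-dimensional space has a degenerate member.

The space $\P(V_1\wedge V_j)$ lies on $M'$ if and only if $V_j^\perp$ contains the image of
\[
\rho\colon K\otimes V_1\longrightarrow(V_5/V_1)^\vee,\qquad\omega\otimes v\longmapsto\omega(v,-).
\]
We regard $\rho$ as a map of vector bundles on $\P(V_5)$. If $m=1$, it is a section of a bundle of rank $4$ whose zero scheme is the reduced point $[V_1^\omega]$. This gives $\F_3(M')$ and $\F_2^\sigma(M')$ in (a).

Since $\kappa$ is injective, $\rho$ has rank at least $m-1$ everywhere. This excludes $\sigma$-planes when $m=3$. It also implies that, on the scheme defined by the $m\times m$ minors of $\rho$, the image and the kernel of $\rho$ are subbundles of ranks $m-1$ and $1$. Let $(m,j)$ be $(2,4)$ or $(3,3)$, so that $\dim V_j^\perp=m-1$. Taking the image of $\rho$ identifies this scheme with the scheme of spaces $\P(V_1\wedge V_j)$ on $M'$. Taking the kernel identifies it with the scheme of pairs $([\omega],[V_1])$ such that $\omega(V_1,-)=0$, which is the graph of $\kappa$.

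Finally, consider a family, over any base, of subspaces $V_3$ isotropic for a form $\omega$ of rank $4$. The induced map $V_5/V_3\to V_3^\vee$ is injective on fibers, so $V_3$ contains $\Ker\omega$. This completes (a). It also completes (c), since quadratic forms cannot define an injective morphism $\P^2\to\P^2$. If $m=2$, the image of $\kappa$ is a smooth conic, and $\P(V_3)$ must be its plane. This $V_3$ is indeed isotropic for $K$: any two nonproportional forms $\omega_1,\omega_2\in K$ span $K$, so every form in $K$ vanishes on $(\Ker\omega_1,\Ker\omega_2)$.
\end{proof}

\subsection{Hilbert schemes of quadrics}

A flat family of $k$-dimensional quadrics in $\P(W)$ is the same as a subbundle $R\subset W\otimes\cO$ of rank $k+2$ together with a line subbundle of $\Sym^2R^\vee$. The family lies in $X$ if and only if this line subbundle contains the image of $V_6\otimes\cO\to\Sym^2R^\vee$. By~\eqref{eq:nolinear}, this map vanishes nowhere. Hence its image lies in a line subbundle if and only if it kills a subbundle of rank $5$, and both subbundles are then determined by $R$. We obtain an equality of schemes
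\begin{equation}\label{eq:G}
\G:=\G_k(X)=\bigl\{(U_5,R)\in\P(V_6^\vee)\times\Gr(k+2,W)\ \big|\ \bq(U_5)|_R=0\bigr\}.
\end{equation}

Let $\varphi\colon\G\to\P(V_6^\vee)$ be the projection. Since $V_5$ cuts out $M$, we have, again as schemes,
\[
\varphi^{-1}(\bp)=\F_{k+1}(M).
\]
A quadric in this fiber is called a {\sf $\sigma$-quadric} if the image $\bar R$ of $R$ in $\bw2V_5$ lies in some $V_1\wedge V_5$, and a {\sf $\tau$-quadric} if $\bar R$ lies in some $\bw2V_3$. We set $\G^0=\G^0_k(X):=\G\ssm\varphi^{-1}(\bp)$.

For $g\in V_5^\vee$, let $\iota_g\colon\bw2V_5\to V_5$ be the contraction with $g$.

\begin{lemm}\label{lem:key}
Let $(U_5,R)$ be a point of $\G$ with values in a local $\C$-algebra. Let $f$ be an equation of $U_5$ and set $g=f|_{V_5}$. Then $\iota_g\bar w=0$ for all $w\in R$.
\end{lemm}

\begin{proof}
If $x\in\bw2V_5$ has rank $4$, then $x\in\bw2U_4$ for some hyperplane $U_4$, and $x\wedge x\in V_5^\vee$ is an equation of $U_4$. By density, we get the polynomial identity
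\[
\iota_{x\wedge x}\,x=0,
\]
which is the Pfaffian syzygy. By~\eqref{eq:G}, there is a quadratic form $s$ on $R$ such that $\bq(v)|_R=f(v)s$ for all $v\in V_6$. By~\eqref{eq:plucker}, we then have $\bar w\wedge\bar w=s(w)g$, so that
\[
s(w)\,\iota_g\bar w=0
\]
as a polynomial in $w\in R$. By~\eqref{eq:nolinear}, one of the coefficients of $s$ is invertible. Hence $s$ is not a zero divisor in the polynomial ring, and we may cancel it.
\end{proof}

\begin{coro}\label{cor:tangent}
Let $[R]\in\varphi^{-1}(\bp)$, and let $V_j\subset V_5$ be the smallest subspace such that $\bar R\subset\bw2V_j$. Then
\[
\dim T_{[R]}\G\le\dim T_{[R]}\F_{k+1}(M)+5-j.
\]
\end{coro}

\begin{proof}
The kernel of $d\varphi$ is $T_{[R]}\F_{k+1}(M)$. A tangent vector to $\G$ at $[R]$ is a point with values in $\C[\varepsilon]/\varepsilon^2$ for which $f|_{V_5}=\varepsilon g$, where $g\in V_5^\vee=T_\bp\P(V_6^\vee)$ is its image under $d\varphi$. The lemma gives $\iota_g\bar R=0$, that is, $g\in V_j^\perp$.
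\end{proof}

\section{The quadric fibration}\label{sec:qf}

Throughout this section, we work over $S=\P(V_6^\vee)\ssm\{\bp\}$. We realize $\G^0$ as an orthogonal Grassmannian over $S$ and compute its Stein factorization.

\subsection{The family of quadratic forms}

On $S$, the map $\lambda\colon\cU_5\to\cO$ is surjective. Its kernel $\cU_4$ is a subbundle of $V_5\otimes\cO$ with determinant $\cO(-1)$. All elements of $\bw3U_4$ are decomposable, so $K\cap\bw3U_4=0$ for every hyperplane $U_4\subset V_5$. Passing to annihilators, we get
\begin{equation}\label{eq:sum}
W_0\otimes\cO+\bw2\cU_4=\bw2V_5\otimes\cO.
\end{equation}
Therefore
\[
\cW:=\Ker\bigl(W\otimes\cO\longrightarrow(\bw2V_5\otimes\cO)/\bw2\cU_4\bigr)
\]
is a subbundle of rank $2k+2$, and $\det\cW\simeq\det(\bw2\cU_4)\simeq\cO(-3)$.

By~\eqref{eq:plucker}, the quadratic forms in $\cU_4$ vanish on $\cW$. We may thus define a quadratic form on $\cW$ by
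\[
q=\bq(v)|_\cW,
\]
where $v$ is any local section of $\cU_5$ with $\lambda(v)=1$. Over $S$, the conclusion of Lemma~\ref{lem:key} says that $R\subset\cW$. In view of~\eqref{eq:G}, this means that \emph{$\G^0$ is the $S$-scheme of $q$-isotropic subbundles of rank $k+2$ in $\cW$.}

\begin{lemm}\label{lem:coker}
The cokernel of $q\colon\cW\to\cW^\vee$ is isomorphic to $\cC|_S$.
\end{lemm}

\begin{proof}
If $X$ is special, $e$ spans a nondegenerate orthogonal summand of $\cW$ by~\eqref{eq:special}. Removing it does not change the cokernel, so we may replace $W$ with $W_0$.

Formula~\eqref{eq:A} describes $A\otimes\cO$ when $v$ is a local section as above, and we have $\bw3\cU_5=\bw3\cU_4\oplus(v\wedge\bw2\cU_4)$. By~\eqref{eq:sum}, the natural map $\bw3V_5\otimes\cO\to\cC$ is therefore surjective. Its kernel consists of the differences $\eta-\eta'$ such that, for some $w$,
\[
\eta+v\wedge w\in A\otimes\cO\qquad\text{and}\qquad\eta'+v\wedge w\in\bw3\cU_5.
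\]
Here $w$ is any section of $\cW$, the trivector $\eta'$ is any section of $\bw3\cU_4$, and $\eta$ is any extension to $\bw2V_5$ of the linear form $-\bq(v)(w,-)$ on $W_0$. Since
\[
(\bw3V_5\otimes\cO)/(K\otimes\cO+\bw3\cU_4)=\cW^\vee,
\]
the quotient by this kernel is $\cW^\vee/q(\cW)$.
\end{proof}

\subsection{The orthogonal Grassmannian}

We can now describe $\G^0$, for both types of GM varieties.

\begin{prop}\label{prop:open}
The morphism $\varphi\colon\G^0\to S$ factors as $\vartheta\circ\psi$, where
\[
\psi\colon\G^0\longrightarrow\tY\ssm\vartheta^{-1}(\bp)
\]
is an isomorphism if $k=1$, and an \'etale-locally trivial $\P^1$-fibration if $k=2$.
\end{prop}

\begin{proof}
Let $\G^0\xrightarrow{\ \psi\ }D\to S$ be the Stein factorization, so that $D=\Spec_S\varphi_*\cO_{\G^0}$.

\emph{Step 1: a local product decomposition.} By Lemma~\ref{lem:coker} and Theorem~\ref{thm:epw}(a), the corank of $q$ is at most $3$. We may therefore diagonalize $q$ locally in $2k-1$ variables and extract square roots of the diagonal entries. Over the members $S'$ of an \'etale covering of $S$, we obtain an orthogonal decomposition
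\[
\cW=(E\otimes\cO)\oplus\cO^3,
\]
where $E$ is a fixed nondegenerate quadratic space of dimension $2k-1$. Let $q'$ be the restriction of $q$ to $\cO^3$.

The maximal isotropic subspaces $R'\subset E$ have dimension $k-1$. They are parameterized by a point if $k=1$ and by a conic if $k=2$, hence by $\P^{k-1}$. The line bundle $R'^\perp/R'$ on $\P^{k-1}$ carries a nondegenerate quadratic form. It is therefore trivial, and it has a generator $z$ of square $-1$.

Let $R\subset\cW$ be an isotropic subbundle of rank $k+2$ over an $S'$-scheme. Its fibers meet $E$ in dimension at most $k-1$. Hence the projection $R\to\cO^3$ is surjective, and its kernel $R'$ is a maximal isotropic subbundle of $E\otimes\cO$. Since $R$ is orthogonal to $R'$, we have
\[
R/R'=\{\ell(x)z+x\mid x\in\cO^3\}
\]
for a unique linear form $\ell$ on $\cO^3$. Conversely, the subbundle defined in this way by a pair $(R',\ell)$ is isotropic if and only if $q'=\ell^2$. Thus
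\[
\G^0\times_SS'\simeq\P^{k-1}\times D',\qquad\text{where}\quad D'=\{q'=\ell^2\}\subset S'\times\C^3.
\]
The equations $\ell_i^2=q'_{ii}$ show that $D'$ is finite over $S'$. By flat base change, $D'=D\times_SS'$, and $\psi$ is an \'etale-locally trivial $\P^{k-1}$-fibration.

\emph{Step 2: $D$ is a normal surface.} By Lemma~\ref{lem:coker}, the $2\times2$ minors of $q'$ define the preimage in $S'$ of the surface $\sY$. Hence $\dim D'\le2$. As $D'$ is cut out by six equations in a smooth scheme of dimension $8$, it is a local complete intersection of pure dimension $2$.

Away from $\sY^3$, the form $q'$ does not vanish, and we may assume locally that $q'_{11}$ is invertible. The equations of $D'$ then become
\[
\ell_1^2=q'_{11},\qquad\ell_j=q'_{1j}/\ell_1,\qquad q'_{11}q'_{ij}=q'_{1i}q'_{1j}\qquad(i,j\in\{2,3\}),
\]
and the last group defines the preimage of $\sY$. So $D$ restricts to an \'etale double covering of the smooth surface $\sY^*=\sY\ssm(\sY^3\cup\{\bp\})$, with involution $\ell\mapsto-\ell$. The singularities of $D$ are therefore isolated, and $D$ is normal by Serre's criterion.

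\emph{Step 3: identification of the covering.} On $\sY^*$, the bundle $\overline\cW=\cW/\Ker q$ has rank $2k$ and carries a nondegenerate quadratic form. By Lemma~\ref{lem:coker},
\[
\det\overline\cW\simeq\det\cW\otimes\bw2\cC\simeq(\bw2\cC)(-3).
\]
Over $\sY^*$, the universal subbundle $R$ contains $\Ker q=\Ker\ell$, and $R/\Ker q$ is isotropic of rank $k$ in $\overline\cW$. It is thus dual to $\cW/R$, which gives a canonical trivialization of the pullback of $\det\overline\cW$ to $\G^0$. This trivialization descends to $D$ because $\psi_*\cO=\cO$. The isometry $(1,-1)$ of $(E\otimes\cO)\oplus\cO^3$ takes $(R',\ell)$ to $(R',-\ell)$ and acts by $-1$ on $\det\overline\cW$. So the involution of $D$ changes the sign of the trivialization. It follows that the antiinvariant line bundle of our \'etale covering is $(\bw2\cC)(-3)$. By Theorem~\ref{thm:epw}(b), the same is true for $\vartheta$.

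An \'etale double covering is determined by this line bundle and a trivialization of its square. Two trivializations differ by an invertible function on $\sY^*$. Such a function is constant, hence a square, because $\sY^*$ is the complement of a finite set in an integral normal projective surface. The two coverings are therefore isomorphic over $\sY^*$. Since $D$ and $\tY\ssm\vartheta^{-1}(\bp)$ are normal, of pure dimension $2$, and finite over $\sY\ssm\{\bp\}$, the isomorphism extends.
\end{proof}

\section{Explicit descriptions}\label{sec:explicit}

It remains to examine $\G$ along the fiber $\varphi^{-1}(\bp)=\F_{k+1}(M)$. We begin with ordinary varieties.

\subsection{Conics on ordinary GM threefolds}

Here $m=2$, so $\bp\in\sY\ssm\sY^3$, and $\vartheta^{-1}(\bp)$ consists of two smooth points $\bp',\bp''$ of $\tY$.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
By Lemma~\ref{lem:linear}(b), the scheme $\varphi^{-1}(\bp)$ is the disjoint union of a line $\P^1$ of $\sigma$-conics and of a reduced point, the $\tau$-conic. Corollary~\ref{cor:tangent} bounds the dimension of the tangent space to $\G$ by $1+1$ at a $\sigma$-conic, and by $0+2$ at the $\tau$-conic.

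Let $Z$ be the closure of $\G^0$ in $\G$. By Proposition~\ref{prop:open}, it is an integral surface. Our bound shows that $\G$ is smooth and coincides with $Z$ near every point of $Z\cap\varphi^{-1}(\bp)$. Hence $Z$ is normal and is open in $\G$. Since $\vartheta$ is finite, $\psi$ extends to a birational morphism $\psi\colon Z\to\tY$ over $\sY$.

The fibers of $\psi$ over $\bp'$ and $\bp''$ are nonempty and disjoint, and they are open and closed in $\varphi^{-1}(\bp)$. So one of them, say $\psi^{-1}(\bp')$, is the line of $\sigma$-conics, and the other is the $\tau$-conic. In particular, $Z=\G$.

We know that $\psi$ is an isomorphism away from $\bp'$ and $\bp''$. Over the smooth locus of $\tY$, it is a projective birational morphism of smooth surfaces, hence a composition of blowups of points. It contracts exactly one curve, so it is the blowup of $\bp'$.
\end{proof}

\subsection{Quadric surfaces on ordinary GM fivefolds}

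For any smooth GM fivefold, we have $m\le1$, so $\bp\notin\sY$. By Proposition~\ref{prop:open}, $\G^0$ is then an \'etale-locally trivial $\P^1$-fibration over the whole of $\tY$. It is therefore a normal integral Cohen--Macaulay threefold. Being proper, it is closed as well as open in $\G$.

\begin{proof}[Proof of Theorem~\ref{thm:5}]
We only need to identify the open subscheme $\G\ssm\G^0$. It has the same support as its subscheme $\varphi^{-1}(\bp)=\F_3(\Gr(2,V_5))=\P(V_5)$. By Corollary~\ref{cor:tangent} with $j=5$, it also has the same tangent spaces. Since $\P(V_5)$ is smooth, the two schemes are equal.
\end{proof}

\subsection{Special GM varieties}

Assume now that $X$ is special, so that $(k,m)$ is $(1,3)$ or $(2,1)$. The scheme
\[
\Pi:=\F_k(M')
\]
is smooth by Lemma~\ref{lem:linear}. We embed it into $\F_{k+1}(M)\subset\G$ by $L\mapsto\C e\oplus L$. Our aim is to compute its conormal sheaf in $\G$.

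We single out a smooth connected divisor $C$ in the $2k$-dimensional component of $\Pi$. If $k=2$, it is the exceptional divisor of $\F_2^\sigma(M')\to\P(V_5)$. If $k=1$, then $M'$ is the quintic del Pezzo threefold, and we use the following result of Furushima and Nakayama~\cite{FN}: the lines on $M'$ with normal bundle $\cO(1)\oplus\cO(-1)$ form a smooth conic $C\subset\Pi=\P^2$, and all other lines have trivial normal bundle.

For $[L]\in\Pi$, set $N(L)=\{u\in\bw2V_5\mid u\wedge L=0\}$. In an adapted basis, one finds
\[
N(V_1\wedge V_3)=V_1\wedge V_5+\bw2V_3,\qquad N(V_1\wedge V_4)=V_1\wedge V_5,\qquad N(\bw2V_3)=\bw2V_3.
\]
On each component of $\Pi$, the spaces $L\subset N(L)$ thus form vector bundles $\cL\subset\cN$. Since $L\subset W_0$, there is a natural map
\[
\nu\colon\cN/\cL\longrightarrow(\bw2V_5/W_0)\otimes\cO=K^\vee\otimes\cO.
\]

\begin{lemm}\label{lem:nu}
The cokernel of $\nu^\vee$ is a line bundle on $C$.
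\end{lemm}

\begin{proof}
We use the map $\rho$ from the proof of Lemma~\ref{lem:linear}, and write $\cV_i$ for the tautological bundles.

Let $k=2$. On $\F_2^\tau(M')$, we have $\cN/\cL=0$. On $\F_2^\sigma(M')$, the map $\nu^\vee$ is a twist of the map of line bundles $\rho\colon K\otimes\cV_1\to\cV_4^\perp$, whose zero scheme is $C$.

Let $k=1$, so that $\Pi=\P(K)$ and $\cV_1=\cO(-2)$. The map $\rho$ induces an isomorphism
\[
\bigl((K\otimes\cO)/\cO(-1)\bigr)\otimes\cV_1\simeq\cV_3^\perp.
\]
Hence $\cV_1\otimes(V_5/\cV_3)$ has degree $-1$ and $\cV_3$ has degree $-3$, so that $\bw2(\cV_3/\cV_1)$ has degree $-1$. The bundle $\cN/\cL$ is an extension of $\bw2(\cV_3/\cV_1)$ by $\cV_1\otimes(V_5/\cV_3)$. It therefore has rank $3$, and $\det\nu$ is a section of $\cO(2)$.

Since $M'$ is cut out by the Pl\"ucker quadrics, the kernel of $\nu$ at $[L]$ is
\[
\{u\in W_0/L\mid u\wedge L=0\}=H^0\bigl(\P(L),N_{\P(L)/M'}(-1)\bigr).
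\]
So $\det\nu$ vanishes exactly on the conic $C$. Having degree $2$, it vanishes there to order one, and the claim follows.
\end{proof}

\begin{prop}\label{prop:cross}
Let $Z\subset\G$ be an integral closed subscheme of dimension $2k$ which meets $\Pi$ and is not contained in $\Pi$. Then $Z\cap\Pi=C$, and $\G$ coincides with the reduced scheme $\Pi\cup Z$ in a neighborhood of $\Pi$. At each point of $C$, the scheme $\G$ is analytically isomorphic to a union of two hyperplanes in $\C^{2k+1}$, which correspond to $\Pi$ and $Z$.
\end{prop}

\begin{proof}
Fix $v_0\in V_6$ with $\lambda(v_0)=1$ and set $b=\bq(v_0)$. Given $[L_0]\in\Pi$, fix a complement $W'$ of $L_0$ in $W_0$. A pair $(U_5,R)$ close to $(V_5,\C e\oplus L_0)$ is uniquely of the form
\[
U_5=\{v-g(v)v_0\mid v\in V_5\},\qquad R=\C(e+u)\oplus L,
\]
with $g\in V_5^\vee$, $u\in W'$, and $L\subset W_0$ close to $L_0$. By~\eqref{eq:plucker} and~\eqref{eq:special}, the equations~\eqref{eq:G} of $\G$ read
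\[
u\wedge u=\bigl(1+b(u,u)\bigr)g,\qquad u\wedge l=b(u,l)g,\qquad l\wedge l'=b(l,l')g\qquad(l,l'\in L).
\]

Let $\cI\subset\cO_\G$ be the ideal generated by the coordinates of $u$. The first equation shows that the coordinates of $g$ belong to $\cI^2$. Modulo $\cI^2$, the equations become
\[
g=0,\qquad u\wedge l=0,\qquad l\wedge l'=0.
\]
The last ones say that $[L]\in\Pi$. Hence $\cI$ is the ideal of $\Pi$, and $\cI/\cI^2$ is the quotient of $(W_0/\cL)^\vee$ by the linear equations $u\wedge l=0$. Equivalently, it is the quotient of $(\bw2V_5/\cL)^\vee$ by these equations and by $K$. Dividing first by the equations gives $(\cN/\cL)^\vee$, so
\[
\cI/\cI^2\simeq\Coker\nu^\vee.
\]

We now apply Lemma~\ref{lem:nu} and Nakayama's lemma. At points of $\Pi\ssm C$, we get $\cI=0$, so $\G=\Pi$ there. In particular, $Z\cap\Pi\subset C$ as sets. At a point $x\in C$, the ideal $\cI$ is generated by one function $t$. Choose local analytic coordinates on $\Pi$, one of which is an equation $c$ of $C$, and lift them to $\G$. Together with $t$, they embed the germ $(\G,x)$ into $\C^{2k+1}$, with $\Pi=\{t=0\}$. Since $c$ kills $\cI/\cI^2$, there is a function $a$ such that
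\[
(\G,x)\subset\{t(c-at)=0\}.
\]

Suppose $x\in Z$. The germ $(Z,x)$ has pure dimension $2k$ and has no branch in $\Pi$. It is therefore the smooth hypersurface $\{c=at\}$, and the inclusion above is an equality of schemes. Moreover, $Z$ contains a neighborhood of $x$ in $C$. Since $C$ is irreducible, $Z$ contains $C$, so this description holds at every point of $C$.
\end{proof}

For a special threefold, we have $m=3$, so $\bp\in\sY^3$ and its preimage $\tilde\bp\in\tY$ is an ordinary double point.

\begin{theo}\label{thm:3s}
For every smooth special GM threefold $X$, the scheme $\G_1(X)$ is a reduced connected Cohen--Macaulay surface with two irreducible components:
\[
\G_1(X)=\Bl_{\tilde\bp}(\tY)\cup\P^2.
\]
The first is the closure of $\G^0_1(X)$. The second parameterizes the $\sigma$-conics, which are also the $\tau$-conics. The components cross transversely along a curve which is the exceptional curve of the first and a smooth conic in the second.
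\end{theo}

\begin{proof}
By Lemma~\ref{lem:linear}(c), every plane in $M$ is the cone over a line of $M'$. So the support of $\varphi^{-1}(\bp)$ is $\Pi=\P^2$, and its points are both $\sigma$- and $\tau$-conics.

By Proposition~\ref{prop:open}, the closure $Z$ of $\G^0$ is an integral surface. It meets $\Pi$, because $\varphi(Z)=\sY$ contains $\bp$. Proposition~\ref{prop:cross} now gives all the assertions except the description of $Z$, and it shows that $Z$ is smooth along $C=Z\ssm\G^0$.

Thus $Z$ is normal, and $\psi$ extends to a morphism $Z\to\tY$. This morphism is an isomorphism away from $\tilde\bp$, and it resolves the double point $\tilde\bp$ with the single exceptional curve $C$. It is therefore the minimal resolution of this point, which is its blowup.
\end{proof}

For a special fivefold, we have $K=\C\omega$, and we use the notation of Lemma~\ref{lem:linear}(a).

\begin{theo}\label{thm:5s}
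For every smooth special GM fivefold $X$, the scheme $\G_2(X)$ is reduced and
\[
\G_2(X)=\G_2^0(X)\sqcup\bigl(\P^4\cup\Bl_{[V_1^\omega]}\P(V_5)\bigr)\sqcup\IGr(2,V_5/V_1^\omega).
\]
The first term is a normal integral Cohen--Macaulay threefold with an \'etale-locally trivial $\P^1$-fibration over $\tY$. The second and third terms parameterize the $\sigma$- and the $\tau$-quadrics, respectively. The two components of the second term cross transversely along a hyperplane of $\P^4$, which is the exceptional divisor of the blowup.
\end{theo}

\begin{proof}
The assertions about $\G^0$ were established before the proof of Theorem~\ref{thm:5}. Let $Z\simeq\P^4\subset\F_3(M)$ be the variety of hyperplanes in $\C e\oplus(V_1^\omega\wedge V_5)$.

The $3$-spaces in $M$ that contain the vertex are the points of $\Pi=\F_2(M')$. Those that do not are graphs of linear forms over $3$-spaces in $M'$. They therefore form a $\C^4$-bundle over $\F_3(M')$, which is a reduced point by Lemma~\ref{lem:linear}(a). Hence $\F_3(M)\ssm\Pi=Z\ssm\Pi$ as schemes. By Corollary~\ref{cor:tangent} with $j=5$, the scheme $\G$ coincides with $Z$ near these points.

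Near $\Pi$, we apply Proposition~\ref{prop:cross} to $Z$. The theorem then follows from the description of $\Pi$ in Lemma~\ref{lem:linear}(a).
\end{proof}

\end{document}
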